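\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\dt}{\partial_t}
\newcommand{\N}{\nabla}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\WW}{\mathcal W}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Singularities of the Ricci Yang-Mills flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a no local collapsing theorem for the Ricci Yang-Mills flow in every dimension, and show that its singularity models are ancient solutions of the Ricci flow. These results hold at every finite time for torus bundles whose Chern class vanishes on $\pi_2$. They hold for all bundles with compact structure group unless short loops acquire large holonomy. We also disprove two long time existence conjectures of Streets, on every bundle in every dimension $n\geq3$. On spin manifolds we show that the hypothesis of these conjectures does keep the volume from tending to zero in finite time.
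\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed connected manifold, and let $P\to M$ be a principal bundle with compact structure group $G\subset U(N)$. Fix an invariant inner product on the Lie algebra $\mathfrak g$. A family of metrics $g(t)$ and connections $A(t)$, with curvature $F$, solves the Ricci Yang-Mills flow (RYM flow) if
\begin{equation}\label{RYM}
\dt g=-2\Rc+F^2,\qquad \dt A=-d_A^*F,
\end{equation}
where $F^2_{ij}=g^{kl}\ip{F_{ik},F_{jl}}$. The system was introduced by Streets \cite{thesis} and Young \cite{Young}, who established short time existence and a gradient property. In his study of the flow on surfaces, Streets proposed that a sufficiently twisted bundle should prevent singularities altogether. We combine his even and odd dimensional statements.

\begin{conj}[{\cite[\S1 and \S6]{surfaces}}]\label{conj}
Let $G=U(1)$ and let $n=2m$ or $n=2m+1$. If $[F^{\wedge m}]\neq0$, then RYM flow exists for all time.
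\end{conj}

He also identified the basic obstacle in higher dimensions \cite[\S6]{surfaces}. Perelman's proofs of no local collapsing \cite{Perelman} do not carry over to \eqref{RYM}, and without that estimate little can be said about singularities.

Torus bundles over surfaces were later treated completely in \cite{elliptic}, which proves Conjecture \ref{conj} for $n=2$. For trivial bundles over $S^2$, that paper obtains noncollapsing from a modified entropy and shows that $F$ vanishes in the blowup. The results we know in higher dimensions assume control of the extra field. A theorem of G.~Chen \cite{GChen} gives noncollapsing if $F$ stays bounded. For the closely related generalized Ricci flow, Garcia-Fernandez and Streets \cite{GFS} prove noncollapsing if a \emph{torsion-bounding subsolution} exists; see also \cite{Li,scalar}.

We prove noncollapsing in all dimensions with no curvature assumption, and we identify the blowup limits. To state the result, let $\ell(t)\in(0,\infty]$ be the infimum of the $g(t)$-lengths of contractible loops whose $A(t)$-holonomy $h$ satisfies $\|h-I\|\geq1$ in operator norm. Set
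\[
Q(t)=2+\sup_{M\times[0,t]}|\Rm|.
\]

\begin{mainthm}
There is $\epsilon_0>0$, depending only on $n$, on $G\subset U(N)$ and on the inner product, with the following property. Let $(g(t),A(t))$ be a solution of RYM flow on a maximal interval $[0,T)$ with $T<\infty$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $G$ is a torus and $[F]$ vanishes on $\pi_2(M)$.
\item[(b)] $G$ and $P$ are arbitrary, and $T-t_0\leq\epsilon_0\min\{1,\ell(t_0)^2\}$ for some $t_0\in[0,T)$.
\end{itemize}
Then:
\begin{enumerate}
\item There is $\kappa>0$ such that $\Vol B_t(x,r)\geq\kappa r^n$ whenever $t<T$, $r\leq1$ and the scalar curvature satisfies $R\leq r^{-2}$ on $B_t(x,r)$.
\item We have $Q(t)\to\infty$ as $t\to T$, and
\[
|F|^2(\cdot,t)\leq C\,Q(t)\,(\log Q(t))^{-1/(n+2)}.
\]
Let $t_i\to T$ and $Q_i=|\Rm|(x_i,t_i)\geq c\,Q(t_i)$ for some $c>0$. Then a subsequence of $(M,Q_i\,g(t_i+t/Q_i),x_i)$, $t\leq0$, converges smoothly to a complete nonflat ancient solution of the \emph{Ricci flow}, which has bounded curvature and is $\kappa$-noncollapsed at all scales.
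\item If $|\Rm|\leq C/(T-t)$, then some blowup limit is a nonflat gradient shrinking Ricci soliton.
\item If $n=3$, then each limit in \textup{(2)} is a shrinking sphere, a shrinking cylinder, the Bryant soliton, Perelman's ancient solution on $S^3$, or a quotient of one of these.
\end{enumerate}
\end{mainthm}

Hypothesis (a) is topological and puts no restriction on the initial data. It covers all torus bundles with torsion Chern class, and all torus bundles over manifolds with $\pi_2=0$. By the sphere theorem it also covers all torus bundles over orientable three-manifolds with no $S^2\times S^1$ summand.

Hypothesis (b) applies to every bundle. With $t_0=0$ it gives the conclusions up to a definite time which does not depend on the curvature of $g(0)$. It also shows that the conclusions can fail in only one way: at every time $t$ near $T$ there must be a contractible loop of length $O(\sqrt{T-t})$ with holonomy far from the identity. We do not know whether this can coincide with an actual failure of noncollapsing.

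The singularities described by the Main Theorem do occur, whatever the topology.

\begin{thm}\label{singular}
Let $n\geq3$, and let $M$, $G$ and $P$ be arbitrary. For every $\epsilon>0$ there is a nonempty $C^2$-open set of initial data for which RYM flow becomes singular at a time $T\leq\epsilon$ and satisfies \textup{(b)}. In particular, Conjecture \ref{conj} fails for every bundle to which it applies in dimensions $n\geq3$.
\end{thm}

The global form of the conjecture, that the manifold cannot vanish, is true on spin manifolds. Streets proved a lower volume bound for $n=2$, and observed that one could be obtained at type I singularities \cite[\S3 and \S6]{surfaces}. The next theorem makes no assumption on the singularity, and uses neither (a) nor (b).

\begin{thm}\label{volume}
Under the hypotheses of Conjecture \ref{conj}, suppose that $M$ is oriented and that $w_2(M)$ is either $0$ or $c_1(P)$ mod $2$. Then there are $c,C>0$ such that
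\[
\Vol(g(t))\geq c\,e^{-C\sqrt t}
\]
as long as the flow exists.
\end{thm}

The proof of the Main Theorem starts from the fact that Perelman's entropy can decrease by at most the integral of $\frac14|F|^2$ against a conjugate heat flow. Following the strategy of \cite{GFS,elliptic}, we control this integral by a bounded subsolution of the heat equation. The new point is how to find one. If a section $s$ of an associated bundle solves the heat equation, then the term $F^2$ in \eqref{RYM} absorbs the bundle curvature in the Bochner formula for $|\N s|^2$. This gives a subsolution for as long as $s$ stays nondegenerate. We prove nondegeneracy using Bamler's concentration estimate \cite{Bamler}, together with sections of arbitrarily small charge on the universal cover in case (a). A separate argument is needed to remove $F$ from blowup limits, since these may be of type II. We express $F$ at a small scale as a conserved pairing of $\N s$ with a solution of the adjoint equation, and use the entropy formula to show that the adjoint solution decays.

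Section 2 collects evolution equations. Section 3 constructs the subsolution and proves noncollapsing, and Section 4 completes the proof of the Main Theorem. Theorems \ref{singular} and \ref{volume} are proved in Sections 5 and 6. Section 7 discusses what remains open.

\section{Evolution Equations}

We write $\square=\dt-\Delta$, where $\Delta$ is the rough Laplacian, and $|F|^2=\tr F^2$. Repeated indices are summed in an orthonormal frame. On Hermitian bundles $\ip{\cdot,\cdot}$ is the real part of the inner product. Unless stated otherwise, constants $c,C>0$ may depend on the solution, but not on the point, time or scale under consideration.

Let $p:\hat M\to M$ be either the identity or the universal covering. A \emph{charged bundle} $E\to\hat M$ is a direct sum of copies of one of the following.
\begin{itemize}
\item[(i)] The pullback of $P\times_G\mathbb C^N$, with the connection induced by $A(t)$. Here $\rho$ denotes the inclusion $\mathfrak g\subset\mathfrak u(N)$.
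\item[(ii)] If $G=T^k$ and $p^*F(0)=da$, the bundle $\hat M\times\mathbb C^k$ with the connection
\[
d+\rho\big(a+p^*(A(t)-A(0))\big),\qquad \rho(X)=\sqrt{-1}\,q\diag(X^1,\dots,X^k).
\]
Here the $X^\alpha$ are orthonormal coordinates on $\mathfrak g$, and $q>0$ is arbitrary.
\end{itemize}
In both cases $\rho$ is injective, and we write $F_{ij}v$ for $\rho(F_{ij})v$. The connection on $E$ has curvature $F_{ij}$ and time derivative $\dt\N_i=\N_jF_{ji}$. The \emph{charge} of $E$ is the least $q$ such that $\sum_\alpha|\rho(e_\alpha)v|^2\leq q^2|v|^2$ for an orthonormal basis $e_\alpha$ of $\mathfrak g$.

On compact subintervals of $[0,T)$ the flow on $\hat M$ has bounded geometry. All evolving sections below lie in every $L^2$ Sobolev space of $\hat M$, a class preserved by the linear parabolic equations we use. This justifies the maximum principle and integration by parts.

\begin{lemma}\label{bochner}
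Let $s$ be a section of a bundle of charge $q$ with $\square s=0$. Then $S=\N s$ satisfies
\begin{gather}
\square S_i=2F_{ij}S_j-R_{ij}S_j,\label{Seq}\\
\square|\N s|^2\leq-\tfrac12|Fs|^2+4q^2|\N s|^2,\label{Sineq}
\end{gather}
where $|Fs|^2=\sum_{i,j}|F_{ij}s|^2$.
\end{lemma}

\begin{proof}
Commuting derivatives gives
\[
\N_i\Delta s=\Delta\N_is+(\N_jF_{ij})s+2F_{ij}\N_js-R_{ij}\N_js.
\]
Since $\dt(\N_is)=\N_i\Delta s+(\N_jF_{ji})s$, the divergence of $F$ cancels, and \eqref{Seq} follows. Taking into account the variation of the metric,
\[
\square|S|^2=-2|\N S|^2-F^2(S,S)+4\ip{F_{ij}S_j,S_i}.
\]
Write $F=F^\alpha e_\alpha$. As $\rho(e_\alpha)$ is skew, every $E$-valued one-form $S$ satisfies
\begin{equation}\label{absorb}
4\ip{F_{ij}S_j,S_i}=-4\sum_{\alpha,i}\ip{F^\alpha_{ij}S_j,\rho(e_\alpha)S_i}\leq F^2(S,S)+4q^2|S|^2.
\end{equation}
Finally, the skew part of $\N_i\N_js$ is $\frac12F_{ij}s$, so $|\N S|^2\geq\frac14|Fs|^2$.
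\end{proof}

The same computation with $\rho=0$ shows that gradient bounds are preserved by the scalar heat equation.

A \emph{conjugate heat flow} on $[0,t_1]$ is a family of probability measures $d\nu=e^{-f}dV$, with $f$ smooth, such that $\frac d{dt}\int\phi\,d\nu=\int\square\phi\,d\nu$ for all smooth $\phi$. Any smooth positive probability density at time $t_1$ determines one. Given $\tau(t)>0$ with $\tau'=-1$, set
\begin{gather*}
\FF=\int\left(R-\tfrac14|F|^2+|\N f|^2\right)d\nu,\qquad \HH=\int f\,d\nu,\qquad \YY=\int|F|^2d\nu,\\
\WW=\tau\FF+\HH-\tfrac n2\log(4\pi\tau)-n,\qquad \RR=\Rc-\tfrac12F^2+\N^2f.
\end{gather*}
The following versions of Perelman's formulas are known; see \cite{thesis,Young,scalar}. We recall the derivation.

\begin{lemma}\label{entropy}
Along a conjugate heat flow,
\begin{gather}
\HH'=-\FF+\tfrac14\YY,\qquad \FF'\geq\tfrac2n(\HH')^2,\label{Fmon}\\
\WW'\geq2\tau\int\Big|\RR-\frac g{2\tau}\Big|^2d\nu-\tfrac14\YY.\label{Wmon}
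\end{gather}
\end{lemma}

\begin{proof}
With $\nu$ held fixed, the first variation of $\FF$ is
\[
\delta\FF=-\int\left(\ip{\delta g,\RR}+\ip{\delta A,d_A^*F+i_{\N f}F}\right)d\nu.
\]
Pull back by the flow of $-\N f$, lifted horizontally to $P$. Then $\nu$ is fixed, and
\[
\dt g=-2\RR,\qquad \dt A=-d_A^*F-i_{\N f}F,\qquad \dt f=-\tr\RR.
\]
Hence $\FF'\geq2\int|\RR|^2d\nu$ and $\HH'=-\int\tr\RR\,d\nu=-\FF+\frac14\YY$. The Cauchy-Schwarz inequality gives \eqref{Fmon}. Inequality \eqref{Wmon} follows by completing the square in
\[
\WW'=\tau\FF'-2\int\tr\RR\,d\nu+\frac n{2\tau}-\frac14\YY.\qedhere
\]
\end{proof}

We also need the usual smoothing estimates.

\begin{lemma}\label{shi}
A solution on $[0,T)$, $T<\infty$, satisfies $|\N^kF|\leq C_kQ^{(k+1)/2}$ and $|\N^k\Rm|\leq C_kQ^{(k+2)/2}$ for all $k\geq0$. If $T$ is maximal, then $Q(t)\to\infty$.
\end{lemma}

\begin{proof}
We have $\square F=\Rm*F+F*F$, where the last term comes from the Lie bracket. The term $F^2$ in $\dt g$ contributes $-2|F^2|^2$ to $\dt|F|^2$, so
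\[
\square|F|^2\leq-2|\N F|^2-\tfrac2n|F|^4+C|\Rm||F|^2+C|F|^3.
\]
The maximum principle gives $|F|^2\leq CQ$.

Fix $t\geq T/2$, and multiply the metric, the time and the inner product on $\mathfrak g$ by $\max\{Q(t),2/T\}$. This preserves \eqref{RYM} and decreases the norm of the bracket. On the preceding unit time interval we now have $|\Rm|+|F|\leq C$. Put $U_0=F$ and $U_k=(\N^kF,\N^{k-1}\Rm)$ for $k\geq1$. Differentiate the equation for $F$ and the equation
\[
\square\Rm=\Rm*\Rm+\Rm*F*F+\N F*\N F+F*\N^2F.
\]
In $\square U_k$, the tensor $U_{k+1}$ occurs only in terms $F*U_{k+1}$. So if $U_0,\dots,U_{k-1}$ are bounded after a time $t'$, then after that time
\[
\square|U_{k-1}|^2\leq-|U_k|^2+C,\qquad \square|U_k|^2\leq-|U_{k+1}|^2+C(1+|U_k|^2).
\]
The maximum principle for $(t-t')|U_k|^2+C'|U_{k-1}|^2$, with $C'$ large, bounds $U_k$ at later times. The estimates follow by induction. If $Q$ is bounded, they show that $g(t)$ and $A(t)$ converge smoothly as $t\to T$, and the flow extends.
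\end{proof}

\section{Integral Estimates}

For a section $s$ over $\hat M$ and $x\in M$, let $|s|_p^2(x)=\sum_{p(\hat x)=x}|s|^2(\hat x)$. By the Sobolev embedding theorem this is a smooth function on $M$, and the sum may be differentiated term by term. The next proposition is the only place where (a) and (b) are used.

\begin{prop}\label{frame}
Assume \textup{(a)} or \textup{(b)}, and put $t_0=0$ in case \textup{(a)}. There is a section $s$ of a charged bundle over the universal cover such that $\square s=0$ and
\begin{equation}\label{framebounds}
|s|_p^2+|\N s|_p^2\leq C,\qquad |Fs|_p^2\geq c|F|^2\qquad\text{on }M\times[t_0,T).
\end{equation}
\end{prop}

\begin{proof}
Translate time so that $t_0=0$. Set
\[
H_n=\tfrac12(n-1)\pi^2+4,\qquad b=4\sqrt{H_nT},\qquad \delta=(24T)^{-1/2}.
\]
Choose finitely many points $z_j\in\hat M$ whose images are $b/2$-dense in $(M,g(0))$. We first find a charged bundle $E$ of some rank $k$, and smooth compactly supported sections $s_j$ of $\Hom(\mathbb C^k,E)$, such that at time $0$
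\begin{equation}\label{initial}
4q^2T\leq1,\qquad |\N s_j|\leq\delta,\qquad s_j^*s_j\geq I\ \text{ on }B_0(z_j,b).
\end{equation}

\emph{Case} (a). Since $H_2(\hat M)=\pi_2(M)$, the form $p^*F(0)$ has a primitive $a$, and we use the bundle (ii). Choose compactly supported functions $\chi_j$ equal to $1$ on $B_0(z_j,b)$ with $|\N\chi_j|\leq\delta/(2\sqrt k)$, and put $s_j=\chi_jI$. The form $a$ is bounded on the supports of these finitely many functions. So \eqref{initial} holds when $q$ is small.

\emph{Case} (b). We use the bundle (i), so $k=N$. Put $K=\pi/\min\{1,\ell(0)\}$, so that $K^2T\leq\pi^2\epsilon_0$. We claim that a loop $\gamma$ in $\hat M$ of length $|\gamma|$ and holonomy $h$ satisfies
\begin{equation}\label{hol}
\|h-I\|\leq K|\gamma|.
\end{equation}
Indeed, suppose $h\neq I$, and let $\theta\in(0,\pi]$ be the largest absolute value of an argument of an eigenvalue of $h$. For $l=\lfloor\pi/\theta\rfloor$ we have $l\theta\in[\pi/2,\pi]$, so $\|h^l-I\|\geq1$ and $l|\gamma|\geq\ell(0)$. Thus $\|h-I\|\leq\theta\leq\pi/l\leq K|\gamma|$.

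Fix $z=z_j$ and a unit vector $v\in E_z$. For $y\in\hat M$ and unit vectors $e\in E_y$, define
\[
\varphi(e)=\inf_\gamma\big(\ip{\mathcal P_\gamma v,e}+K|\gamma|\big),\qquad \sigma_v(y)=2N\int_{|e|=1}\varphi(e)\,e\,de.
\]
Here $\gamma$ runs over paths from $z$ to $y$, $\mathcal P_\gamma$ is parallel transport, and $de$ is the uniform probability measure on the unit sphere of $E_y$. By \eqref{hol} we have $\varphi(e)=\ip{v,e}$ on $E_z$, so $\sigma_v(z)=v$. Concatenating paths shows that $|\varphi(\mathcal P_\gamma e)-\varphi(e)|\leq K|\gamma|$ for every path $\gamma$ starting at $y$. Hence $\sigma_v$ is Lipschitz. Letting $v$ run over a unitary basis, we obtain a Lipschitz section $\sigma$ of $\Hom(\mathbb C^N,E)$ with $\sigma(z)$ unitary and $|\N\sigma|\leq C_1(n,N)K$.

Let $b'=b+16\sqrt N/\delta$, which is a fixed multiple of $\sqrt T$. For $\epsilon_0$ small we have $4q^2T\leq1$, $C_1Kb'\leq\frac14$ and $C_1K\leq\delta/8$. The singular values of $\sigma$ then lie in $[\frac34,\frac54]$ on $B_0(z,b')$. Let $\chi$ be the function of the distance to $z$ which decreases linearly from $1$ at $b$ to $0$ at $b'$. The section $2\chi\sigma$ has derivative at most $\delta/2$, and has singular values at least $\frac32$ on $B_0(z,b)$. A smooth approximation $s_j$ satisfies \eqref{initial}.

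In either case, evolve $s_j$ by $\square s_j=0$ and let $s=\bigoplus_js_j$. By \eqref{Sineq}, $|\N s_j|^2\leq3\delta^2$ on $[0,T)$. Summing \eqref{Sineq} and the inequality $\square|s|^2\leq0$ over the fibres of $p$, we obtain the upper bounds in \eqref{framebounds} from the maximum principle on $M$.

For the lower bound, fix $(x,t)$ and a lift $\hat x$ of $x$. Let $\mu$ be the heat kernel measure on $\hat M$, so that $\phi(\hat x,t)=\int\phi(\cdot,0)\,d\mu$ for bounded solutions of $\square\phi=0$. Since $\dt g\geq-2\Rc$, Bamler's inequality \cite[\S3]{Bamler} gives
\[
(\dt-\Delta_y-\Delta_{y'})\,d_t^2(y,y')\geq-H_n
\]
in the barrier sense. Its proof is a second variation argument along a minimizing geodesic, so it holds on $\hat M$. The maximum principle for functions of quadratic growth on $\hat M\times\hat M$ now yields $\iint d_0^2\,d\mu\,d\mu\leq H_nt$. Hence $\mu(B_0(y,b/2))\geq\frac34$ for some $y$. After changing the lift $\hat x$ we may assume $d_0(y,z_j)\leq b/2$ for some $j$, and then $\mu(B_0(z_j,b))\geq\frac34$.

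For a unit vector $v\in\mathbb C^k$ we have $\square|s_jv|^2=-2|\N s_jv|^2\geq-6\delta^2$. Therefore
\[
|s_jv|^2(\hat x,t)\geq\tfrac34-6\delta^2T=\tfrac12.
\]
Since $s_j$ is a square matrix, $s_js_j^*\geq\frac12I$ at $(\hat x,t)$. Thus $|Fs|_p^2\geq\frac12|\rho(F)|^2\geq c|F|^2$ at $(x,t)$.
\end{proof}

\begin{cor}\label{energy}
Assume \textup{(a)} or \textup{(b)}. There is a constant $C$ such that for every $t_1<T$ and every conjugate heat flow on $[0,t_1]$,
\[
\int_0^{t_1}\YY\,dt\leq C.
\]
If moreover $\tau(t_1)\leq1$, then $\WW\geq-C$ on $[0,t_1]$.
\end{cor}

\begin{proof}
On $[0,t_0]$ the curvature $F$ is bounded. On $[t_0,T)$ the bounded function $\Psi=e^{-4q^2t}|\N s|_p^2$ satisfies $\square\Psi\leq-c|F|^2$, by \eqref{Sineq} and \eqref{framebounds}. Integrating against $\nu$ proves the first claim. The logarithmic Sobolev inequality of $g(0)$ bounds $\WW(0)$ from below, uniformly for $\tau(0)\leq T+1$. The second claim follows from \eqref{Wmon}.
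\end{proof}

\begin{proof}[Proof of the Main Theorem, part \textup{(1)}]
We now follow Perelman \cite{Perelman}. Deleting the term $-\frac14|F|^2$ only increases $\WW$. So Corollary \ref{energy} bounds Perelman's entropy of $g(t)$ from below, for all densities and all $\tau\leq1$. Suppose $R\leq r^{-2}$ on $B_t(x,r)$, and write $V(r')=\Vol B_t(x,r')$. Testing with a cutoff function on $B_t(x,r')$ and $\tau=(r')^2$ gives
\[
\log\frac{V(r')}{(r')^n}\geq-C-C\frac{V(r')}{V(r'/2)}\qquad\text{for all }r'\leq r.
\]
Let $r'$ be the largest of the radii $2^{-j}r$, $j\geq0$, for which $V(r')\leq3^nV(r'/2)$. Then $V(r)/r^n\geq V(r')/(r')^n\geq\kappa$.
\end{proof}

\section{Blowup Limits}

In this section we assume (a) or (b), and show that $F$ is negligible at every small scale at which the solution is regular.

\begin{prop}\label{decouple}
There is a constant $C$ with the following property. If $t_1<T$, $r\leq\frac12$ and
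\[
|\Rm|+|F|^2+|\N F|\leq r^{-2}\quad\text{on }B_{t_1}(x,r),
\]
then $r^2|F|^2(x,t_1)\leq C|\log r|^{-1/(n+2)}$.
\end{prop}

\begin{proof}
The claim is clear on compact subintervals of $[0,T)$. So we may translate time to make $t_0=0$, and assume $t_1\geq T/2$. Let $s$ be the section given by Proposition \ref{frame}, and let $E$ be its bundle. Throughout the proof, squared norms and inner products of sections are summed over the fibres of $p$. We omit the subscript, and all integrals are over $M$.

\emph{Step 1: a conjugate heat flow.} Choose a smooth function $0\leq w\leq1$ supported in $B_{t_1}(x,r)$, equal to $1$ on $B_{t_1}(x,r/2)$, with $|\N w|\leq4/r$. Let $\nu$ be the conjugate heat flow whose density at time $t_1$ is proportional to $(w+\eta)^2$, where $\eta>0$. Put $\tau=r^2+t_1-t$. If $\eta$ is small enough, the Bishop-Gromov inequality gives $\WW(t_1)\leq C(n)$ and
\begin{equation}\label{mass}
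\nu_{t_1}(B_{t_1}(x,\theta r))\geq c(n)\,\theta^n\qquad\text{for }0<\theta\leq\tfrac12.
\end{equation}
Let $Z=\RR-g/2\tau$. By \eqref{Wmon} and Corollary \ref{energy},
\begin{equation}\label{Zbound}
\int_0^{t_1}\tau\int|Z|^2\,d\nu\,dt\leq C.
\end{equation}

\emph{Step 2: the adjoint equation.} Put $\square'=-\dt-\Delta+2\N_{\N f}$. For an $E$-valued one-form $S$ and an $E$-valued vector field $\xi$, integration by parts gives
\begin{equation}\label{duality}
\frac d{dt}\int\ip{S,\xi}d\nu=\int\left(\ip{\square S,\xi}-\ip{S,\square'\xi}\right)d\nu.
\end{equation}
The same identity holds for two sections of $E$.

Choose $0\leq\psi\leq1$ supported in $B_{t_1}(x,r/2)$, equal to $1$ on $B_{t_1}(x,r/4)$, with $|\N\psi|\leq8/r$. At time $t_1$ set $\beta_{ij}=r^2\psi F_{ij}s$. Let $\xi$ be the $E$-valued vector field on $[0,t_1]$ which solves
\[
\square'\xi^i=2F_{ij}\xi^j-R_{ij}\xi^j,\qquad \xi^j(t_1)=-\N_i\beta_{ij},
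\]
and let $\zeta=-\N_i\xi^i+(\N_if)\xi^i$.

The operator $\xi^i\mapsto F_{ij}\xi^j$ is self-adjoint. So by \eqref{Seq} and \eqref{duality}, for every section $\sigma$ solving $\square\sigma=0$ on an interval $[t,t_1]$, the quantity
\begin{equation}\label{pairing}
\int\ip{\N\sigma,\xi}d\nu=\int\ip{\sigma,\zeta}d\nu
\end{equation}
is constant in time. Since $\sigma(t)$ is arbitrary, it follows that $\square'\zeta=0$. Hence $\square'|\zeta|^2\leq0$. Also, by \eqref{absorb},
\begin{equation}\label{xiev}
\square'|\xi|^2=-2|\N\xi|^2-F^2(\xi,\xi)+4\ip{F_{ij}\xi^j,\xi^i}\leq-2|\N\xi|^2+4q^2|\xi|^2.
\end{equation}

At time $t_1$ the function $f$ is constant on $B_{t_1}(x,r/2)$. Since $\beta$ is skew, at that time
\[
\zeta=\N_j\N_i\beta_{ij}=-\tfrac12F_{ij}\beta_{ij}.
\]
The hypothesis and \eqref{framebounds} therefore give $|\xi|+|\zeta|\leq C$ at time $t_1$. Apply the maximum principle backwards in time, and integrate \eqref{xiev} using $\int\square'\phi\,d\nu=-\frac d{dt}\int\phi\,d\nu$. We obtain
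\begin{equation}\label{xibound}
|\xi|+|\zeta|\leq C\ \text{ on }M\times[0,t_1],\qquad \int_0^{t_1}\int|\N\xi|^2\,d\nu\,dt\leq C.
\end{equation}

\emph{Step 3: decay of $\xi$.} Commuting derivatives,
\[
\N_j\zeta=-(\N_i-\N_if)\N_j\xi^i+(R_{ij}+\N_i\N_jf)\xi^i-F_{ji}\xi^i.
\]
Pairing with $\xi^j$ and integrating by parts gives
\[
\int(\Rc+\N^2f)(\xi,\xi)\,d\nu=\int\left(|\zeta|^2-\ip{\N_j\xi^i,\N_i\xi^j}+\ip{F_{ij}\xi^j,\xi^i}\right)d\nu.
\]
Substitute $\Rc+\N^2f=g/2\tau+Z+\frac12F^2$. Use \eqref{absorb} on the last term, and use $|Z|\leq\frac1{4\tau}+\tau|Z|^2$. With the pointwise bounds in \eqref{xibound} this yields
\[
\frac1{4\tau}\int|\xi|^2d\nu\leq C\int\left(\tau|Z|^2+|\N\xi|^2+1\right)d\nu.
\]
By \eqref{Zbound} and \eqref{xibound},
\begin{equation}\label{decay}
\int_0^{t_1}\frac1\tau\int|\xi|^2\,d\nu\,dt\leq C.
\end{equation}

\emph{Step 4: conclusion.} Let $J$ be the constant value of \eqref{pairing} for $\sigma=s$. Since $|\N s|\leq C$, we have $J^2\leq C\int|\xi|^2d\nu$ at every time. So \eqref{decay} gives
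\[
J^2\log(1+t_1/r^2)\leq C.
\]
Now let $\theta=r|F|(x,t_1)\leq1$. The bound on $\N F$ gives $r|F|\geq\theta/2$ on $B_{t_1}(x,\theta r/4)$. Evaluating $J$ at time $t_1$, and using \eqref{framebounds} and \eqref{mass},
\[
J=\frac{r^2}2\int\psi|Fs|^2\,d\nu\geq c\,\theta^{n+2}.
\]
Therefore $\theta^{2n+4}|\log r|\leq C$, as required.
\end{proof}

\begin{proof}[Proof of the Main Theorem, parts \textup{(2)--(4)}]
By Lemma \ref{shi}, $Q(t)\to\infty$, and Proposition \ref{decouple} applies at every point $(x,t)$ with $r^{-2}=CQ(t)$. This proves the estimate for $F$.

Let $g_i(t)=Q_ig(t_i+t/Q_i)$ for $t\leq0$. By Lemma \ref{shi}, the curvature of $g_i$ and the tensor $\dt g_i$ are uniformly bounded, together with all their derivatives. Part (1) then bounds the injectivity radius from below. As in Hamilton's compactness theorem \cite{Hamilton}, a subsequence converges smoothly to a complete ancient family $g_\infty(t)$ of bounded curvature, with $|\Rm|=1$ at the base point. Moreover
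\[
|\dt g_i+2\Rc(g_i)|_{g_i}\leq Q_i^{-1}\sup_{M\times[0,t_i]}|F|^2\to0.
\]
So $g_\infty$ is a Ricci flow, and by (1) it is $\kappa$-noncollapsed at all scales. This proves (2).

Under the hypothesis of (3), the limit satisfies $|\Rm|\leq C/(1+|t|)$. Cao and Zhang \cite[\S4]{CaoZhang} show that a complete, nonflat, $\kappa$-noncollapsed ancient Ricci flow with this bound has a sequence of rescalings converging to a nonflat gradient shrinking soliton. By a diagonal argument, this soliton is also a blowup limit of $g(t)$.

If $n=3$, then $g_\infty$ has nonnegative sectional curvature, as does every complete ancient three-dimensional Ricci flow \cite{BLChen}. So it is a $\kappa$-solution in Perelman's sense. The list in (4) is the classification of these solutions, due to Brendle \cite{Brendle} in the noncompact case and to Brendle, Daskalopoulos and \v Se\v sum \cite{BDS} in the compact case.
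\end{proof}

\section{Finite Time Singularities}

We attach a bulb to $M$ by a thin neck, as in the neckpinch examples for Ricci flow \cite{AK}. No symmetry or stability theory is needed to follow the evolution. We use instead the following bound on the existence time.

\begin{lemma}\label{lifespan}
If a conjugate heat flow on $[0,t_1]$ satisfies $\int_0^{t_1}\YY\,dt\leq D$, then $t_1\FF(0)\leq2n+D/2$.
\end{lemma}

\begin{proof}
We may assume $\FF(0)>0$. Since $\FF$ is nondecreasing, the set of times at which $\YY\geq2\FF$ has measure at most $D/(2\FF(0))$. At all other times \eqref{Fmon} gives $(-1/\FF)'\geq1/(2n)$, so these times have measure at most $2n/\FF(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
Fix a metric which is flat near a small closed ball $B\subset M$, and a connection $A$ which is trivial near $B$. Let $E=P\times_G\mathbb C^N$. Choose local unitary frames $\sigma_j$ of $E$ and subordinate functions $\chi_j$ with $\sum\chi_j^2=1$, such that on $B$ we have $\chi_1=1$ and $\N\sigma_1=0$. Then $s=(\chi_1\sigma_1,\dots,\chi_l\sigma_l)$ is a section of $\Hom(\mathbb C^{lN},E)$ with $ss^*=I$. Both $\N s$ and $F$ vanish on $B$.

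For small $r$, remove a ball of radius $2r$ from the centre of $B$, and another from a flat region of a fixed Riemannian $n$-sphere. Join the two boundaries by the cylinder $[-1,1]\times S^{n-1}(r)$, using two copies of a fixed transition region scaled by $r$. This gives a metric $g_r$ on $M\#S^n=M$ which is unchanged outside $B$. Let $M_\pm$ be the two components of the complement of the cylinder.

Choose a smooth function $z:M\to[-1,1]$ with $z=\pm1$ on $M_\pm$ and $|\N z|<2$. Each of $M_\pm$ contains a ball on which $g_r$ does not depend on $r$. Choose smooth maps $\Phi_\pm:M\to S^n\subset\mathbb R^{n+1}$ of degree $1$ mod $2$ which send the complements of these balls to the south pole. There are constants $\delta$ and $C_1$, independent of $r$, such that
\[
|\N s|<\delta,\qquad |\N\Phi_\pm|<\delta,\qquad R-\tfrac14|F|^2>-C_1r^{-2}.
\]
Since $n\geq3$, we also have $R-\frac14|F|^2>r^{-2}$ on the cylinder. These strict inequalities hold on a $C^2$-neighbourhood of $(g_r,A)$, and we take any initial data in this neighbourhood.

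Fix $t_1\in(0,\epsilon]$, independent of $r$, such that
\[
4q^2t_1\leq1,\qquad 12\delta^2t_1\leq1,\qquad 18(1+C_1)t_1\leq1,\qquad t_1\leq\epsilon_0\min\{1,\delta^{-2}\}.
\]
Suppose the flow is smooth on $[0,t_1]$. Evolve $s$, $z$ and the $\mathbb R^{n+1}$-valued functions $\Phi_\pm$ by the heat equation.

By \eqref{Sineq} we have $|\N s|^2\leq3\delta^2$. Hence $\square(ss^*)=-2\N_is(\N_is)^*\geq-6\delta^2I$, and the maximum principle gives $ss^*\geq\frac12I$. As in Corollary \ref{energy}, every conjugate heat flow satisfies $\int_0^{t_1}\YY\,dt\leq D$, with $D$ independent of $r$.

Next, $\square|\Phi_\pm|^2\geq-2\delta^2$, so $\Phi_\pm$ does not vanish on $[0,t_1]$. The maps $\Phi_\pm/|\Phi_\pm|$ therefore keep their degree and are onto. In particular the last component $h_\pm$ of $\Phi_\pm$ is positive somewhere at time $t_1$. The inequalities $\pm z\geq h_\pm$ hold initially and are preserved. So $z(\cdot,t_1)$ changes sign, and has a zero.

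Choose a conjugate heat flow which is so concentrated near this zero at time $t_1$ that $\int z^2d\nu_{t_1}\leq t_1$. Since $\square z^2=-2|\N z|^2\geq-8$,
\[
\nu_0(M_+\cup M_-)\leq\int z^2\,d\nu_0\leq9t_1.
\]
It follows that
\[
\FF(0)\geq(1-9t_1-9C_1t_1)\,r^{-2}\geq\tfrac12r^{-2}.
\]
For small $r$ this contradicts Lemma \ref{lifespan}. Thus $T\leq t_1$.

It remains to check (b). At time $0$, the map $s^*$ embeds $E$ isometrically in a trivial bundle. If $e$ is a parallel unit section along a path $\gamma$, then $s^*e$ changes by at most $\delta|\gamma|$. So $\ell(0)\geq1/\delta$, and (b) holds with $t_0=0$.
\end{proof}

\section{A Lower Volume Bound}

Let $\lambda(g,A)$ be the lowest eigenvalue of $-4\Delta+R-\frac14|F|^2$, which is the minimum of $\FF$ over all densities. We bound $\lambda$ from above using twisted Dirac operators, in the manner of Gromov and Lawson \cite{GL}. For the relation between harmonic spinors and Perelman's $\lambda$ along Ricci flow, see \cite{Baldauf}.

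\begin{lemma}\label{lambda}
Under the hypotheses of Theorem \ref{volume}, there is a constant $\Lambda$ such that $\lambda(g,A)\leq\Lambda$ for all metrics $g$ and all connections $A$ on $P$.
\end{lemma}

\begin{proof}
Let $L$ be the line bundle associated to $P$. Either for all even $k$ or for all odd $k$, there is a spin$^c$ structure with determinant $L^k$. Let $D_k$ be its Dirac operator.

If $n=2m$, the index of $D_k$ is $\int_M\hat A(M)e^{kc_1/2}$. If $n=2m+1$, Poincar\'e duality provides a closed integral one-form $\alpha$ with $\int_M\alpha\,c_1^m\neq0$. Twisting $D_k$ by the flat connections $2\pi\sqrt{-1}\,\theta\alpha$, $0\leq\theta\leq1$, gives a family with gauge equivalent endpoints. Its spectral flow is $\pm\int_M\alpha\,\hat A(M)e^{kc_1/2}$ by \cite[\S7]{APS}.

In both cases the integral is a polynomial in $k$ of degree exactly $m$. Fix an admissible $k$ at which it does not vanish. Then for every $(g,A)$ there is a nonzero spinor $\psi$ annihilated by $D_k$ or by a flat twist of $D_k$. The Lichnerowicz formula and Kato's inequality show that $w=|\psi|$ satisfies
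\[
\int\left(4|\N w|^2+Rw^2\right)dV\leq C\int|F|w^2\,dV\leq\int\left(\tfrac14|F|^2+C^2\right)w^2\,dV,
\]
with $C$ independent of $(g,A)$. Hence $\lambda\leq C^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
Given $t_1$, take the conjugate heat flow whose density at time $t_1$ minimizes $\FF$. By \eqref{Fmon} and Lemma \ref{lambda}, we have $\lambda_0\leq\FF\leq\Lambda$ on $[0,t_1]$, where $\lambda_0=\lambda(g(0),A(0))$. Again by \eqref{Fmon},
\[
|\HH(t_1)-\HH(0)|^2\leq t_1\int_0^{t_1}(\HH')^2\,dt\leq\tfrac n2(\Lambda-\lambda_0)\,t_1.
\]
The logarithmic Sobolev inequality of $g(0)$ gives $\HH(0)\geq-\FF(0)-C\geq-\Lambda-C$. Jensen's inequality gives $\HH(t_1)\leq\log\Vol(g(t_1))$. The theorem follows.
\end{proof}

\section{Conclusions}

In the cases covered by the Main Theorem, the Yang-Mills field has no effect on the singularity models. By Theorem \ref{singular}, no choice of bundle prevents local singularities when $n\geq3$. The topology of the bundle acts at large scales instead, as in Theorem \ref{volume}.

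We have not proved noncollapsing at all finite times when $F$ has flux through a two-sphere, or when $G$ is nonabelian. There our results require (b). The first open case is a nontrivial circle bundle over $S^2\times S^1$. Any extension of Corollary \ref{energy} to this case must use a lower bound for the nonzero fluxes. Indeed, a round two-sphere with a small flux $\eta$ shrinks until its area is comparable to $\eta^2$, and from then on $|F|^2$ is comparable to $\eta^{-2}$.

In dimension three, part (4) of the Main Theorem suggests that RYM flow can be continued by surgery. This would require preserving the estimates \eqref{framebounds} across the surgery times, which we have not attempted.

\end{document}
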